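\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\Fav}{\mathrm{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Id}{Id}
\newcommand{\eps}{\varepsilon}
\newcommand{\inc}{\hookrightarrow}
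\newcommand{\rg}{\operatorname{rg}}
\newcommand{\asr}{\operatorname{r}_\infty}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Perturbation of Analytic Semigroups at the Critical Exponent]
{Perturbation of Analytic Semigroups at the Critical Exponent and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Analytic semigroup, perturbation, real interpolation, Favard space, maximal regularity}
\subjclass[2020]{47D06, 47A55, 34G10, 46B70}

\begin{document}
\begin{abstract}
Adler, Bombieri and Engel proved that $(A_{-1}+BC)|_X$ inherits analyticity from $A$ if the orders $\beta$ and $\gamma$ of $B$ and $C$ satisfy $\beta+\gamma<1$. We find the exact range of this theorem in the scale of real interpolation spaces. It extends to $\beta+\gamma=1$, on every Banach space and without smallness or compactness, precisely when the fine index for the range of $B$ is smaller than the one for the domain of $C$. For arbitrary intermediate spaces we give necessary and sufficient conditions. We also show that Weiss--Staffans perturbations preserve maximal regularity on every Banach space, and we determine when critical perturbations do so on $\rL^q$.
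\end{abstract}
\maketitle

\section{Introduction}

Linear parabolic initial-boundary value problems are commonly recast in the form
\[
\tag{ACP}
\dot x(t)=Gx(t)\quad(t\ge0),\qquad x(0)=x_0
\]
on a Banach space $X$. The first task is then to show that $G$ generates an analytic semigroup. Often $G$ differs from a well understood generator $A$ both in its action and in its boundary conditions. The two kinds of change are captured at once by writing
\[
G=A_{BC}:=(A_{-1}+BC)|_X .
\]
Here $B$ maps a Banach space $U$ into the extrapolation space $X_{-1}$, and $C$ maps a space $Z$ between $D(A)$ and $X$ into $U$.

\smallbreak
In \cite{ABE14} Adler, Bombieri and Engel gave an operator theoretic form of the Weiss--Staffans feedback theorem, which provides generation under $\rL^p$-admissibility assumptions. For analytic semigroups they showed in \cite[Thm.~2.4]{ABE15} that $A_{BC}$ generates an analytic semigroup of the same angle as $A$ whenever
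\begin{equation}\label{eq:ABE}
\rg\bigl(R(\lambda,A_{-1})B\bigr)\subseteq\Fav_{1-\beta},\qquad
[D((\lambda-A)^\gamma)]\inc Z,\qquad \beta+\gamma<1,
\end{equation}
where $\Fav_\alpha$ is the Favard space of order $\alpha$. Their proof applies the Weiss--Staffans theorem with $\frac1{1-\beta}<p<\frac1\gamma$. On the \emph{critical line} $\beta+\gamma=1$ this interval is empty. The closest results there are those of Kunstmann--Weis \cite{KW01} and Haak--Haase--Kunstmann \cite{HHK06}, which need a perturbation of small norm. For $Z=D(A)$, Desch--Schappacher \cite{DS88} assume compactness instead. Some restriction is unavoidable, because $BC=-2A_{-1}$ is a critical perturbation.

\smallbreak
We show that in the scale of real interpolation spaces $X_{\alpha,q}$ this example is the only obstruction. By Theorem~\ref{thm:main}, for \emph{every} unbounded $A$ the inclusions
\[
\rg\bigl(R(\lambda,A_{-1})B\bigr)\subseteq X_{1-\beta,s},\qquad X_{\gamma,r}\inc Z
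\]
guarantee generation if and only if
\[
\beta+\gamma<1,\qquad\text{or}\qquad \beta+\gamma=1\text{ and }s<r.
\]
The angle is preserved, and nothing is assumed about the size of $BC$ or the geometry of $X$. In particular, \eqref{eq:ABE} may be relaxed to $\beta+\gamma\le1$ once the Favard space and the fractional domain change places. The reason is that $BC$ is automatically small at high frequencies. We deduce this from the classical arguments behind Pitt's theorem and from Phillips' lemma. In a related spirit, Arora--Preu\ss ler--Schwenninger \cite{APS26} recently used the Grothendieck property of $\rL^\infty$ to obtain automatic smallness for $\rL^\infty$-admissible perturbations with $Z=X$.

\smallbreak
We also consider maximal regularity. Amansag--Bounit--Driouich--Hadd \cite{ABDH18,ABDH20} proved that it survives a Weiss--Staffans perturbation if $B$ or $C$ is bounded, under $R$-boundedness assumptions on UMD spaces, or under a decay assumption on the Dirichlet operator. See also \cite[Prop.~3.4]{BHR25} for subcritical perturbations of $R$-sectorial operators. Theorem~\ref{thm:MR} removes all these extra assumptions.

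\smallbreak
Section~\ref{sec:PoG} starts with a necessary and sufficient criterion for arbitrary intermediate spaces, continues with the main theorem and its optimality, and ends with maximal regularity. Section~\ref{sec:ex} treats abstract boundary perturbations, a heat equation with a nonlocal boundary condition of critical order, and a diagonal system showing that our exponents are sharp. Two technical lemmas are proved in the Appendix.

\section{Perturbation of Generators}\label{sec:PoG}

Throughout, $A$ generates an analytic $C_0$-semigroup $(T(t))_{t\ge0}$ of angle (at least) $\theta\in(0,\frac\pi2]$ on a complex Banach space $X\neq\{0\}$. After rescaling we may and do assume that its growth bound is negative. The spaces $X_1$, $X_{-1}$ and the extensions $A_{-1}$, $T_{-1}(t)$ are as in \cite[Sect.~II.5.a]{EN00}. We write $R_\lambda:=R(\lambda,A_{-1})$, use $\inc$ for continuous injections, and let $M$ denote constants which may change from line to line. For $m\ge1$ put
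\[
\Lambda_{\psi,m}:=\{\lambda\in\CC:|\lambda|\ge m,\ |\arg\lambda|\le\psi\}.
\]
Recall that a densely defined operator $G$ generates an analytic semigroup of angle $\psi-\frac\pi2>0$ if $\lambda R(\lambda,G)$ exists and is bounded on some $\Lambda_{\psi,m}$. Conversely, $A$ has this property for every $\psi<\frac\pi2+\theta$.

\subsection{The Abstract Perturbation Result}

Let $Z$ and $W$ be Banach spaces with $X_1\inc Z\inc X$ and $W\inc X_{-1}$. For $P\in\sL(Z,W)$ define
\[
A_P:=(A_{-1}+P)|_X,\qquad D(A_P):=\{x\in Z:(A_{-1}+P)x\in X\}.
\]
Suppose that $R_0W\subseteq Z$. Then $\lambda\mapsto R_\lambda$ is analytic from $\rho(A)$ to $\sL(W,Z)$, by the closed graph theorem and the resolvent identity. The relevant condition on the pair $(Z,W)$ is
\begin{equation}\label{eq:C}\tag{C}
R_0W\subseteq Z,\qquad
\sup_{\lambda\ge1}\|R_\lambda\|_{W\to Z}<\infty,\qquad
\sup_{\lambda\ge1}\lambda\,\|R_\lambda\|_{W\to X}\|R_\lambda\|_{X\to Z}<\infty .
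\end{equation}
Under \eqref{eq:C}, the function $\lambda\mapsto PR_\lambda$ defines an element of the Banach algebra $\mathcal A$ of bounded functions $[1,\infty)\to\sL(W)$ modulo those vanishing at infinity. The spectral radius of this element is
\[
\asr(P):=\lim_{n\to\infty}\ \limsup_{\lambda\to+\infty}\|(PR_\lambda)^n\|_{\sL(W)}^{1/n}.
\]

\begin{thm}\label{thm:abstract}
\emph{(1)} The following are equivalent.
\begin{enumerate}[(a)]
\item Condition \eqref{eq:C} holds.
\item $A_P$ generates a $C_0$-semigroup for all nuclear $P\in\sL(Z,W)$ of sufficiently small norm.
\item $A_P$ generates an analytic semigroup for all $P\in\sL(Z,W)$ of sufficiently small norm.
\end{enumerate}
\emph{(2)} Let $\sI$ be a linear subspace of $\sL(Z,W)$ which contains the nuclear operators. Then the following are equivalent.
\begin{enumerate}[(a)]
\item Condition \eqref{eq:C} holds and $\asr(P)=0$ for all $P\in\sI$.
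\item $A_P$ generates a $C_0$-semigroup for all $P\in\sI$.
\item $A_P$ generates an analytic semigroup of angle $\theta$ for all $P\in\sI$.
\end{enumerate}
\end{thm}

The implication (a)$\Rightarrow$(c) in (1) is in essence that of \cite{HHK06}. The idea of testing with rank-one perturbations goes back to \cite{DS88,AB06}. For the converse implications we need a way to create eigenvalues.

\begin{lem}\label{lem:eigen}
Let $R_0W\subseteq Z$ and $P\in\sL(Z,W)$. Suppose that there are no constants $c,\lambda_0$ such that
\begin{equation}\label{eq:lower}
\|R_\lambda v\|_Z\le c\,\|(\Id-PR_\lambda)v\|_W\qquad\text{for all }v\in W,\ \lambda\ge\lambda_0.
\end{equation}
Then there are nuclear operators $K\in\sL(Z,W)$ of arbitrarily small norm such that $A_{P+K}$ has a sequence of eigenvalues tending to $+\infty$.
\end{lem}

\begin{proof}
There are $\lambda_n\to+\infty$ and $v_n\in W$ such that $x_n:=R_{\lambda_n}v_n$ has norm one in $Z$ and $w_n:=v_n-Px_n\to0$ in $W$. As $(v_n)$ is bounded in $X_{-1}$, we have $x_n\to0$ in $X_{-1}$. So $0$ is the only possible weak cluster point of $(x_n)$ in $Z$.

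By the Kadec--Pe\l czy\'nski theorem \cite[Thm.~1.5.6]{AK06}, a subset of the unit sphere contains a basic sequence unless its weak closure is weakly compact and omits $0$. Hence, after passing to a subsequence, there is a bounded sequence $(z_n^*)\subset Z^*$ biorthogonal to $(x_n)$. Thinning out further, we make $\sum_n\|z_n^*\|\|w_n\|$ as small as we wish. Then $K:=\sum_nz_n^*\otimes w_n$ satisfies $(\lambda_n-A_{-1}-P-K)x_n=v_n-Px_n-w_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
In both parts (c)$\Rightarrow$(b) is trivial.

\smallbreak
\emph{Step 1: the resolvent.} Let $R_0W\subseteq Z$, $\lambda\in\rho(A)$, and let $\Id-PR_\lambda$ be invertible in $\sL(W)$. For $x\in Z$ and $y\in X$, the equation $(\lambda-A_{-1}-P)x=y$ means $x=R_\lambda y+R_\lambda Px$. This forces $Px=(\Id-PR_\lambda)^{-1}PR_\lambda y$, and that value does give a solution. Thus $\lambda\in\rho(A_P)$ and, on $X$,
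\begin{equation}\label{eq:res}
R(\lambda,A_P)=R_\lambda+R_\lambda(\Id-PR_\lambda)^{-1}PR_\lambda .
\end{equation}

\smallbreak
\emph{Step 2: a generation criterion.} Assume \eqref{eq:C}, let $\frac\pi2<\psi<\frac\pi2+\theta$, and let $m$ be large. For $\lambda\in\Lambda_{\psi,m}$ and $\mu:=|\lambda|$ we have $R_\lambda=R_\mu+(\mu-\lambda)R_\mu R_\lambda$, where the two resolvents commute. This gives
\begin{gather*}
\|R_\lambda\|_{X\to Z}\le M\|R_\mu\|_{X\to Z},\qquad
\|R_\lambda\|_{W\to X}\le M\|R_\mu\|_{W\to X},\\
\|R_\lambda\|_{W\to Z}\le\|R_\mu\|_{W\to Z}+2\mu\|R_\mu\|_{X\to Z}\|R_\lambda\|_{W\to X}.
\end{gather*}
So the bounds in \eqref{eq:C} extend to $\Lambda_{\psi,m}$. We claim that if $(\Id-PR_\lambda)^{-1}$ exists and is bounded on $\Lambda_{\psi,m}$, then $A_P$ generates an analytic semigroup of angle $\psi-\frac\pi2$.

The resolvent estimate follows from \eqref{eq:res}, so only the density of $D(A_P)$ is left. Let $x\in D(A)$. As $\lambda\to+\infty$ we have $w_\lambda:=P\lambda R_\lambda x\to Px$ in $W$, and
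\[
\lambda R(\lambda,A_P)x=\lambda R_\lambda x+R_\lambda(\Id-PR_\lambda)^{-1}w_\lambda .
\]
It suffices that the last term tends to $0$ in $X$ along some sequence. This is clear if $\liminf_{\lambda\to+\infty}\|R_\lambda\|_{W\to X}=0$. Otherwise \eqref{eq:C} shows that $\lambda R_\lambda$ is bounded in $\sL(X,Z)$. Then $\|\cdot\|_Z\le M\|\cdot\|$ on $D(A)$, and hence $Z=X$. In this case the last term equals
\[
\bigl(\Id+R_\lambda(\Id-PR_\lambda)^{-1}P\bigr)R_\lambda w_\lambda .
\]
The first factor is bounded in $\sL(X)$, and $R_\lambda\to0$ strongly in $\sL(X_{-1},X)$. This proves the claim.

\smallbreak
\emph{Step 3: (a)$\Rightarrow$(c).} In (1), use Step 2 and the Neumann series. In (2), fix $\frac\pi2<\psi<\psi_1<\psi_2<\frac\pi2+\theta$, and choose $M\ge1$ with $\|PR_\lambda\|\le M$ on some $\Lambda_{\psi_2,m}$. Pick $\eta\in(0,1)$ with $\eta^{1-\psi_1/\psi_2}M^{\psi_1/\psi_2}\le\frac12$. Since $\asr(P)=0$, there are $n$ and $\omega$ such that $\|(PR_\lambda)^n\|\le\eta^n$ for all $\lambda\ge\omega$. We take $\omega$ so large that the sector $|\arg(\lambda-\omega)|\le\psi_2$ lies in $\Lambda_{\psi_2,m}$.

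Apply the three lines theorem to $z\mapsto(PR_{\omega+e^z})^n$ on the strips $0\le\pm\operatorname{Im}z\le\psi_2$. It yields $\|(PR_\lambda)^n\|\le2^{-n}$ for $|\arg(\lambda-\omega)|\le\psi_1$. Hence $(\Id-PR_\lambda)^{-1}$ exists and is bounded on some $\Lambda_{\psi,m'}$, and Step 2 applies.

\smallbreak
\emph{Step 4: (b)$\Rightarrow$(a) in (1).} Suppose that $R_0w\notin Z$ for some $w\in W$. Let $P=z^*\otimes w$ with a small $z^*\in X^*\setminus\{0\}$. For $x\in D(A_P)$ we get $\langle z^*,x\rangle R_0w=x+R_0A_Px\in Z$. So $D(A_P)\subseteq\ker z^*$ is not dense, a contradiction. Thus $R_0W\subseteq Z$, and Lemma~\ref{lem:eigen} with $P=0$ gives the first bound in \eqref{eq:C}.

Now let $P=z^*\otimes w$ with $z^*\in Z^*$ and $w\in W$ small. Then $|\langle z^*,R_\lambda w\rangle|\le\frac12$ for $\lambda\ge1$, and \eqref{eq:res} reads
\[
R(\lambda,A_P)-R(\lambda,A)=\frac{(z^*R_\lambda)\otimes R_\lambda w}{1-\langle z^*,R_\lambda w\rangle}.
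\]
The Hille--Yosida estimate gives $\sup_{\lambda\ge1}\lambda\|z^*R_\lambda\|_{X^*}\|R_\lambda w\|_X<\infty$. By homogeneity this holds for all $z^*$ and $w$. The uniform boundedness principle, applied first in $w$ and then in $z^*$, yields the second bound in \eqref{eq:C}.

\smallbreak
\emph{Step 5: (b)$\Rightarrow$(a) in (2).} Condition \eqref{eq:C} holds by Step 4. Let $P\in\sI$ and $\zeta\ne0$. By Lemma~\ref{lem:eigen}, the operator $P/\zeta$ satisfies \eqref{eq:lower}. Hence $\|v\|_W\le M\|(\zeta-PR_\lambda)v\|_W$ for all $v\in W$ and all large $\lambda$. The class $N\in\mathcal A$ of $\lambda\mapsto PR_\lambda$ therefore satisfies $\|Y\|\le M\|(\zeta-N)Y\|$ for all $Y\in\mathcal A$. At a boundary point $\zeta$ of $\sigma(N)$ the element $\zeta-N$ would be a topological divisor of zero. So $\sigma(N)$ has no nonzero boundary point, that is, $\asr(P)=0$.
\end{proof}

\begin{rem}
All compact $P\in\sL(Z,W)$ yield generators if and only if \eqref{eq:C} holds and $R_\lambda w\to0$ weakly in $Z$ as $\lambda\to+\infty$ for each $w\in W$. Indeed, $\asr(z^*\otimes w)=\limsup_{\lambda\to+\infty}|\langle z^*,R_\lambda w\rangle|$, while weak convergence implies $\|PR_\lambda P\|\to0$ for compact $P$.
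\end{rem}

\subsection{Perturbation on the Critical Line}

We use the index set $\II:=[1,\infty)\cup\{\infty_0,\infty\}$, ordered by $q<\infty_0<\infty$ for finite $q$. We put $\ell^{\infty_0}:=c_0$ and $1/\infty_0:=0$. Let
\[
Q(\lambda):=-AR(\lambda,A)=\Id-\lambda R(\lambda,A),\qquad Q_k:=Q(2^k).
\]
For $0<\alpha<1$ and $q\in\II$ define
\[
X_{\alpha,q}:=\bigl\{x\in X:(2^{k\alpha}Q_kx)_{k\ge0}\in\ell^q(X)\bigr\},\qquad
\|x\|_{\alpha,q}:=\bigl\|(2^{k\alpha}Q_kx)_{k\ge0}\bigr\|_{\ell^q(X)} .
\]
These are the real interpolation spaces $(X,X_1)_{\alpha,q}$. In particular, $X_{\alpha,\infty}=\Fav_\alpha$ is the Favard space and $X_{\alpha,\infty_0}$ is the abstract H\"older space. For $s\le r$ and $\alpha'<\alpha$ we have
\begin{equation}\label{eq:emb}
X_{\alpha,1}\inc[D((-A)^\alpha)]\inc X_{\alpha,\infty_0},\qquad
X_{\alpha,s}\inc X_{\alpha,r}\inc X_{\alpha',1},
\end{equation}
where brackets indicate the graph norm. See \cite[Sects.~1.14, 1.15]{Tri78} and \cite[Sect.~II.5]{EN00}.

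\smallbreak
Now let $X_1\inc Z\inc X$, $B\in\sL(U,X_{-1})$ and $C\in\sL(Z,U)$. As in \cite{ABE15}, the triple $(A,B,C)$ is called \emph{compatible} if $\rg(R_0B)\subseteq Z$. Its \emph{input-output map} is then
\[
\sF_tu:=C(T_{-1}*Bu),\qquad u\in\rW^{2,p}_0([0,t],U).
\]
Here $*$ denotes convolution on $[0,t]$, and $\rW^{k,p}_0$ consists of the $\rW^{k,p}$-functions whose derivatives of order less than $k$ vanish at $0$.

\begin{thm}\label{thm:main}
Let $\beta,\gamma\in(0,1)$ and $r,s\in\II$. Assume that
\begin{enumerate}[(i)]
\item $\rg(R_0B)\subseteq X_{1-\beta,s}$,
\item $X_{\gamma,r}\inc Z$,
\item either $\beta+\gamma<1$, or $\beta+\gamma=1$ and $s<r$.
\end{enumerate}
Then the following holds.
\begin{enumerate}[(a)]
\item $(A,B,C)$ is compatible, and $A_{BC}$ generates an analytic semigroup $(T_{BC}(t))_{t\ge0}$ of angle $\theta$.
\item For every $1<p<\infty$ the map $\sF_t$ extends boundedly to $\rL^p([0,t],U)$, and $\|\sF_t^2\|\to0$ as $t\to0^+$. In particular, $1\in\rho(\sF_t)$ for small $t$.
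\item $\|T_{BC}(t)-T(t)\|\to0$ as $t\to0^+$. If $\beta+\gamma=1$ and $s$ is finite, then
\[
\int_0^1\|T_{BC}(t)-T(t)\|^\nu\,\frac{dt}t<\infty,\qquad\text{where }\ \frac1\nu=\frac1s-\frac1r .
\]
\end{enumerate}
Conversely, let $A$ be unbounded and let (iii) fail. Then there is a compatible triple satisfying (i) and (ii) for which $A_{BC}$ does not generate a $C_0$-semigroup.
\end{thm}

By \eqref{eq:emb}, the hypothesis \eqref{eq:ABE} implies (i)--(iii) with $s=\infty$ and $r=1$, after increasing $\beta$ slightly if $\beta=0$.

\smallbreak
For fixed $\gamma$ and $s$ we abbreviate
\[
E_q:=X_{\gamma,q},\qquad Jx:=(2^{j\gamma}Q_jx)_{j\ge0},\qquad
\tau_k(x):=\bigl\|(2^{j\gamma}Q_jx)_{j\ge k}\bigr\|_{\ell^s(X)} .
\]
The following gliding hump lemma takes the place of a smallness assumption.

\begin{lem}\label{lem:hump}
Let $s<r$ in $\II$ and $S\in\sL(E_r,E_s)$. If $(u_n)$ is bounded in $E_s$, $u_n\to0$ in $X$ and $k_n\to\infty$, then $\tau_{k_n}(Su_n)\to0$.
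\end{lem}

\begin{proof}
Suppose that $\tau_{k_n}(Su_n)>\delta>0$ along a subsequence. Since $s\ne\infty$, the finitely supported sequences are dense in $\ell^s(X)$. Moreover, $Ju_n\to0$ in each coordinate. Passing to a further subsequence, we thus find finite sets $I_1<I_2<\dots$ and $L_1<L_2<\dots$ of integers such that
\[
\|1_{I_n}JSu_n\|_{\ell^s(X)}>\delta,\qquad
\|Ju_n-1_{L_n}Ju_n\|_{\ell^s(X)}\le2^{-n},\qquad\|u_n\|\le2^{-n}.
\]
For $a\in\ell^r$ the series $Va:=\sum_na_nu_n$ converges in $X$, and coordinatewise
\[
JVa=\sum_na_n1_{L_n}Ju_n+\sum_na_n(Ju_n-1_{L_n}Ju_n).
\]
The terms of the first sum have disjoint supports, and the second sum converges absolutely in $\ell^s(X)$. Hence $V\in\sL(\ell^r,E_r)$.

Choose functionals $y_n^*$ of norm one on $\ell^s(I_n,X)$ with $\langle y_n^*,(JSu_n)|_{I_n}\rangle>\delta$. Then $\Gamma x:=(\langle y_n^*,(Jx)|_{I_n}\rangle)_n$ defines a contraction $\Gamma:E_s\to\ell^s$. The operator $H:=\Gamma SV\in\sL(\ell^r,\ell^s)$ has diagonal entries $\langle e_n^*,He_n\rangle>\delta$.

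If $s$ is finite, averaging over independent random signs $\eps_n$ gives, for every $N$,
\[
N\delta\le\EE\Bigl\langle\sum_{n\le N}\eps_ne_n^*,\ H\sum_{n\le N}\eps_ne_n\Bigr\rangle
\le\|H\|\,N^{1-\frac1s+\frac1r}.
\]
This is impossible because $\frac1r<\frac1s$.

In the remaining case $s=\infty_0$ and $r=\infty$, so the functionals $\mu_n:=e_n^*H$ form a weak$^*$ null sequence in $(\ell^\infty)^*$. Phillips' lemma \cite[Chap.~VII]{Die84} states that such a sequence satisfies $\sum_j|\mu_n(e_j)|\to0$. This contradicts $\mu_n(e_n)>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\beta+\gamma<1$, choose $\gamma<\gamma'<1-\beta$. By \eqref{eq:emb}, the assumptions also hold with $(1-\gamma',\gamma',\infty,1)$ in place of $(\beta,\gamma,r,s)$. So we may assume that $\beta+\gamma=1$ and $s<r$.

\smallbreak
(a) Compatibility follows from $E_s\subseteq E_r\subseteq Z$. By the closed graph theorem $R_0B\in\sL(U,E_s)$, so that
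\[
S:=R_0BC|_{E_r}\in\sL(E_r,E_s).
\]
Each $x\in D(A_{BC})$ satisfies $x=R_0BCx-R_0A_{BC}x\in E_s$. Thus $A_{BC}=A_P$ for $P:=BC|_{E_r}\in\sL(E_r,W)$, where $W:=A_{-1}E_s$ carries the norm $\|R_0w\|_{\gamma,s}$.

We have $R_\lambda=Q(\lambda)R_0$. So the isometry $R_0:W\to E_s$ turns $PR_\lambda$ into $SQ(\lambda)$. By Lemma~\ref{lem:est},
\[
\|R_\lambda\|_{W\to E_r}\le M,\qquad\|R_\lambda\|_{W\to X}\le M\lambda^{-\gamma},\qquad\|R_\lambda\|_{X\to E_r}\le M\lambda^{\gamma-1}\qquad(\lambda\ge1).
\]
Hence the pair $(E_r,W)$ satisfies \eqref{eq:C}.

Fix $\frac\pi2<\psi<\frac\pi2+\theta$ and a large $m$. Let $\lambda_n\in\Lambda_{\psi,m}$ with $|\lambda_n|\to\infty$, and let $\|x_n\|_{\gamma,s}\le1$. By \eqref{eq:tail}, the vectors $u_n:=Q(\lambda_n)x_n$ are bounded in $E_s$ and tend to $0$ in $X$. Lemma~\ref{lem:hump} and \eqref{eq:tail} then give $\|Q(\lambda_n)Su_n\|_{\gamma,s}\to0$. In other words,
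\begin{equation}\label{eq:QSQ}
\|Q(\lambda)SQ(\lambda)\|_{\sL(E_s)}\to0\qquad\text{as }|\lambda|\to\infty\text{ in }\Lambda_{\psi,m}.
\end{equation}
Thus $\|(PR_\lambda)^2\|\to0$ and $\asr(P)=0$. The same argument applies to every $P\in\sL(E_r,W)$, so (a) follows from Theorem~\ref{thm:abstract}.(2).

\smallbreak
(b) The Da Prato--Grisvard theorem (\cite{DPG75}, see also \cite[Chap.~17]{HNVW23}) states that $A$ has maximal $\rL^p$-regularity on $E_s$ for all $1<p<\infty$. That is, $\sM_tv:=-A(T*v)$ is bounded on $\rL^p([0,t],E_s)$, locally uniformly in $t$. Therefore $\sF_t=C\sM_tR_0B$ is bounded, and $\sF_t^2=C\sM_tS\sM_tR_0B$.

For $\mu\ge1$ the operator $Q(\mu)$ commutes with $\sM_t$. The difference $\sM_t-\sM_tQ(\mu)$ is the convolution with $\mu T(\cdot)Q(\mu)$, so its norm is at most $M\mu t$. Consequently
\[
\limsup_{t\to0^+}\|\sM_tS\sM_t\|\le M\|Q(\mu)SQ(\mu)\|_{\sL(E_s)},
\]
with $M$ independent of $\mu$. Now let $\mu\to\infty$ and use \eqref{eq:QSQ}.

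\smallbreak
(c) By \eqref{eq:QSQ} we can enlarge $m$ so that $(\Id-SQ(\lambda))^{-1}$ is bounded in $\sL(E_s)$ on $\Lambda_{\psi,m}$. By \eqref{eq:res}, the operator $\Theta(\lambda):=\lambda\bigl(R(\lambda,A_{BC})-R(\lambda,A)\bigr)$ satisfies
\begin{equation}\label{eq:Theta}
\Theta(\lambda)=Q(\lambda)\bigl(\Id-SQ(\lambda)\bigr)^{-1}S\,\lambda R_\lambda=Q(\lambda)S\,\lambda R(\lambda,A_{BC}).
\end{equation}
For large $k$ put
\begin{equation}\label{eq:dk}
d_k:=\sup\bigl\{\|\Theta(\lambda)\|_{\sL(X)}:\ |\arg\lambda|\le\psi,\ 2^k\le|\lambda|<2^{k+1}\bigr\}.
\end{equation}
Let $\|x\|\le1$ and $u:=|\lambda|^{-\gamma}\lambda R(\lambda,A_{BC})x$. The first formula in \eqref{eq:Theta} and Lemma~\ref{lem:est} show that $\|u\|_{\gamma,s}\le M$, while $\|u\|\le M|\lambda|^{-\gamma}$. The second formula and \eqref{eq:tail} give $\|\Theta(\lambda)x\|\le M\tau_k(Su)$ for $2^k\le|\lambda|<2^{k+1}$. Hence $d_k\to0$ by Lemma~\ref{lem:hump}. If $s$ is finite, then even $(d_k)\in\ell^\nu$ by Lemma~\ref{lem:sum}.

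Finally let $2^n\le\frac1t<2^{n+1}$ with $n$ large. Representing both semigroups by the contour integral over $\partial\Lambda_{\psi,1/t}$, we obtain, for some $c>0$,
\[
\|T_{BC}(t)-T(t)\|\le\frac1{2\pi}\int_{\partial\Lambda_{\psi,1/t}}|e^{\lambda t}|\,\|\Theta(\lambda)\|\,\frac{|d\lambda|}{|\lambda|}
\le M\sum_{k\ge n}d_k\exp(-c\,2^{k-n}).
\]
Convolution with a summable kernel preserves $c_0$ and $\ell^\nu$, which proves (c).

\smallbreak
For the converse, note that $X_{\gamma,r}\inc X_{1-\beta,s}$ if (iii) fails. Take $Z=U=X_{1-\beta,s}$, $C=\Id$ and $B=-2A_{-1}|_U$. This triple is compatible and satisfies (i) and (ii), and $A_{BC}=-A$. If $-A$ were a generator, then $T(1)$ would be invertible. So $X=\rg T(1)\subseteq D(A)$, and $A$ would be bounded.
\end{proof}

Next we return to fractional domains. Case (b) below keeps the assumption on $Z$ from \eqref{eq:ABE} unchanged.

\begin{cor}\label{cor:frac}
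Let $\beta,\gamma\in(0,1)$ with $\beta+\gamma\le1$. Then $A_{BC}$ generates an analytic semigroup of angle $\theta$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\rg(R_0B)\subseteq D((-A)^{1-\beta})$ and $\Fav_\gamma\inc Z$.
\item $\rg(R_0B)\subseteq X_{1-\beta,1}$, $[D((-A)^\gamma)]\inc Z$, and $X^*$ contains no copy of $c_0$. The last condition holds if $X$ is reflexive.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Apply Theorem~\ref{thm:main} with $s=\infty_0$ and $r=\infty$.

(b) Let $s=1$ and $Z_0:=[D((-A)^\gamma)]$, a space isomorphic to $X$. As in part (a) of the preceding proof, $(Z_0,A_{-1}E_1)$ satisfies \eqref{eq:C}, and it suffices to show that $\|Q(\lambda)S\|\to0$ as $\lambda\to+\infty$ for every $S\in\sL(Z_0,E_1)$.

If this fails, then by \eqref{eq:tail} there is $\delta>0$ with $\sup_{\|x\|_{Z_0}\le1}\tau_k(Sx)>\delta$ for all $k$. We thus find finite sets $I_1<I_2<\dots$ and functionals $y_n^*$ of norm one on $\ell^1(I_n,X)$ such that $f_n:=\langle y_n^*,(JS\,\cdot\,)|_{I_n}\rangle\in Z_0^*$ satisfies $\|f_n\|>\delta$. On the other hand, $\|\sum_{n\le N}a_nf_n\|\le\|S\|\max_n|a_n|$ for all scalars $a_n$. So $\sum_nf_n$ is weakly unconditionally Cauchy but divergent. By the Bessaga--Pe\l czy\'nski theorem \cite[Sect.~2.4]{AK06}, $Z_0^*$ then contains $c_0$, a contradiction.
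\end{proof}

For $\beta+\gamma=1$ and $r=s$, condition \eqref{eq:C} still holds, so small perturbations are harmless. Beyond that case even small rank-one perturbations are not.

\begin{prop}\label{prop:rank1}
Let $A$ be unbounded. Assume either that $\beta+\gamma>1$, or that $\beta+\gamma=1$, $r$ is finite and $r<s$. Then there are a space $Z$ and an operator $B\in\sL(\CC,X_{-1})$ satisfying $\rg(R_0B)\subseteq Z$ and (i), (ii) of Theorem~\ref{thm:main}, together with functionals $C\in Z^*$ of arbitrarily small norm, such that $A_{BC}$ has eigenvalues tending to $+\infty$.
\end{prop}

\begin{proof}
If $\beta+\gamma>1$, we may take $r=\infty$. The inclusion $X_{\gamma,r}\subseteq X_{1-\beta,s}$ is strict. Otherwise Theorem~\ref{thm:main}, with the roles of the two spaces exchanged, would apply to the perturbation $-2A_{-1}$.

Pick $v\in X_{1-\beta,s}\setminus X_{\gamma,r}$ and put $Z:=X_{\gamma,r}\oplus\CC v$, $w:=-A_{-1}v$ and $Bz:=zw$. Then $R_\lambda w=v-\lambda R_\lambda v$. Since $\lambda R_\lambda v\to v$ in $X$, Fatou's lemma gives $\|R_\lambda w\|_Z\ge\|\lambda R_\lambda v\|_{\gamma,r}\to\infty$. Now apply Lemma~\ref{lem:eigen} with $W=\CC w$ and $P=0$.
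\end{proof}

\begin{rem}
Let $X$ be reflexive and $A$ unbounded. The same proof works with $D((-A)^\gamma)$ and $\Fav_\gamma$ in place of $X_{\gamma,r}$ and $X_{1-\beta,s}$, using weak compactness instead of Fatou's lemma. Thus \eqref{eq:ABE} as it stands fails for $\beta+\gamma=1$, even for small compatible perturbations of rank one. Also, Corollary~\ref{cor:frac}.(a) does not extend to $(\beta,\gamma)=(0,1)$, since here $\Fav_1=D(A)$.
\end{rem}

\subsection{Maximal Regularity}

A generator $G$ has \emph{maximal regularity} if the solution of $\dot x=Gx+f$, $x(0)=0$ satisfies $\|\dot x\|_p\le M\|f\|_p$ for all $f$ in a dense subspace of $\rL^p([0,t_0],X)$. This property does not depend on $t_0>0$ or on $p\in(1,\infty)$. By Weis' theorem \cite{Wei01}, on a UMD space it is equivalent to the $R$-boundedness of $\lambda R(\lambda,G)$ on some $\Lambda_{\pi/2,m}$. See \cite[Chap.~17]{HNVW23} for these facts.

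We call a compatible pair $(B,C)$ a \emph{Weiss--Staffans perturbation of exponent $p$} if for some $t_0>0$
\begin{itemize}
\item $\Psi g:=\int_0^{t_0}T_{-1}(\sigma)Bg(\sigma)\,d\sigma$ defines a bounded operator $\rL^p([0,t_0],U)\to X$,
\item $\int_0^{t_0}\|CT(\sigma)x\|^p\,d\sigma\le M\|x\|^p$ for all $x\in D(A)$,
\item $\sF:=\sF_{t_0}$ extends boundedly to $\rL^p([0,t_0],U)$, and $1\in\rho(\sF)$.
\end{itemize}
Then $A_{BC}$ generates a $C_0$-semigroup by \cite[Thm.~10]{ABE14}. According to \cite[Thm.~2.4]{ABE15}, these conditions follow from \eqref{eq:ABE} for $\frac1{1-\beta}<p<\frac1\gamma$.

\begin{thm}\label{thm:MR}
Let $A$ have maximal regularity. Then so does $A_{BC}$ in each of the following cases.
\begin{enumerate}[(a)]
\item $X$ is an arbitrary Banach space, and $(B,C)$ is a Weiss--Staffans perturbation of some exponent $p\in(1,\infty)$.
\item $X$ is a UMD space of type $p_0$ and cotype $q_0$, and the assumptions of Theorem~\ref{thm:main} hold with $\beta+\gamma=1$ and $\frac1s-\frac1r\ge\frac1{p_0}-\frac1{q_0}$.
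\end{enumerate}
\end{thm}

\begin{proof}
(a) As in the trace method of interpolation theory, we introduce an auxiliary variable $\sigma$. We then close the feedback loop for each $\sigma$ separately.

For $v\in\rW^{2,p}_0([0,t_0],U)$ the function $z:=T_{-1}*Bv$ lies in $\rC^1([0,t_0],X)$, with $\dot z=T_{-1}*B\dot v$. Moreover, $z=R_0Bv-R_0\dot z$ lies in $\rC([0,t_0],Z)$. It follows that $\sF$ commutes with the Volterra operator $v\mapsto\int_0^{\,\cdot}v$, and hence so does $\mathcal K:=(\Id-\sF)^{-1}$. Therefore $\mathcal K$ is bounded on $\rW^{k,p}_0$ for $k=1,2$ and commutes with differentiation there.

Let $f:[0,t_0]\to[D(A^2)]$ be smooth and vanish near $0$. Such functions are dense in $\rL^p$. Put $u:=T*f$, so that $\|u\|_p+\|\dot u\|_p+\|Au\|_p\le M\|f\|_p$. On $[0,t_0]^2$ define
\[
Y(t,\sigma):=\Bigl(1-\frac\sigma{t_0}\Bigr)CT(\sigma)u(t),\qquad V(\cdot,\sigma):=\mathcal KY(\cdot,\sigma).
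\]
Both are $\rC^1$-functions of $\sigma$ with values in $\rW^{2,p}_0$. The assumption on $C$ and Fubini's theorem bound $\partial_tY$ and $\partial_\sigma Y$ in $\rL^p([0,t_0]^2,U)$ by $M\|f\|_p$. As $\mathcal K$ commutes with both derivatives,
\begin{equation}\label{eq:V}
\|\partial_tV\|_p+\|\partial_\sigma V\|_p\le M\|f\|_p .
\end{equation}

Let $v:=V(\cdot,0)=\mathcal KCu$, $z:=T_{-1}*Bv$ and $x:=u+z$. Then $Cx=Cu+\sF v=v$, and thus $\dot x=(A_{-1}+BC)x+f$. So $x$ is the classical solution of $\dot x=A_{BC}x+f$, $x(0)=0$, and it remains to estimate $\dot z$.

Put $w(t):=\Psi V(t,\cdot)$. Since $V(t,t_0)=0$, integration by parts in $\sigma$ gives $A_{-1}w(t)=-Bv(t)-\Psi\partial_\sigma V(t,\cdot)$. Hence
\[
\dot w=A_{-1}w+Bv+g,\qquad w(0)=0,\qquad\text{where }\ g(t):=\Psi(\partial_t+\partial_\sigma)V(t,\cdot).
\]
This means that $z=w-T*g$. By \eqref{eq:V} and the boundedness of $\Psi$ we have $\|\dot w\|_p+\|g\|_p\le M\|f\|_p$. A second application of the maximal regularity of $A$ gives $\|\dot z\|_p\le M\|f\|_p$.

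\smallbreak
(b) Let $\frac1{\nu_0}:=\frac1{p_0}-\frac1{q_0}$. The proof of Theorem~\ref{thm:main}.(c) shows that the numbers \eqref{eq:dk} belong to $\ell^{\nu_0}$. For large $k$ let
\[
\mathcal T_k:=\{\Theta(\lambda):\operatorname{Re}\lambda\ge0,\ 2^k\le|\lambda|<2^{k+1}\}.
\]
Use Cauchy's formula on the boundary of $\{|\arg\mu|\le\psi,\ 2^{k-1}\le|\mu|\le3\cdot2^k\}$ together with Kahane's contraction principle. This shows that $\mathcal T_k$ has $R$-bound at most $M(d_{k-1}+d_k+d_{k+1})$.

A union of sets whose $R$-bounds form an $\ell^{\nu_0}$-sequence is $R$-bounded \cite{vG06}. (Group a Rademacher sum according to $k$, then apply type $p_0$, H\"older's inequality and cotype $q_0$.) So $\Theta$ is $R$-bounded on some $\Lambda_{\pi/2,m}$, and Weis' theorem applies.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Abstract Boundary Perturbations}

We take up the generic example of \cite[Sect.~3.1]{ABE15}, which originates in \cite{Gre87}. Let $A$ be the restriction of an operator $A_m$ on $X$ to the kernel of a linear map $L:D(A_m)\to\partial X$, where $\partial X$ is a Banach space. Assume that $L|_{\ker A_m}$ is bijective, with inverse $L_0\in\sL(\partial X,X)$. For $D(A_m)\subseteq Z$, $P\in\sL(Z,X)$ and $\Phi\in\sL(Z,\partial X)$ consider
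\[
G:=A_m+P,\qquad D(G):=\{x\in D(A_m):Lx=\Phi x\}.
\]

\begin{cor}\label{cor:bd}
Let $\rg(L_0)\subseteq X_{1-\beta,s}$, and let (ii) and (iii) of Theorem~\ref{thm:main} hold. Then $G$ generates an analytic semigroup of angle $\theta$.
\end{cor}

\begin{proof}
By \cite[Lem.~3.4]{ABE15} we have $G=A_{BC}$ with $U=X\times\partial X$, $B=(\Id,-A_{-1}L_0)$ and $C=\binom P\Phi$. Since $\rg(R_0B)=D(A)+\rg(L_0)$, Theorem~\ref{thm:main} applies.
\end{proof}

This extends \cite[Cor.~3.7]{ABE15} to the critical line.

\subsection{The Heat Equation with a Nonlocal Boundary Condition of Critical Order}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded smooth domain, and let $1<q<\infty$. We consider the Laplacian with the boundary condition $\partial_nu=\Phi u$. This condition is understood in the weak sense
\begin{equation}\label{eq:weak}
\int_\Omega(\varphi\,\Delta u-u\,\Delta\varphi)=\langle\Phi u,\varphi|_{\partial\Omega}\rangle
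\qquad\text{for all }\varphi\in\rW^{2,q'}(\Omega)\text{ with }\partial_n\varphi=0 .
\end{equation}
Below, $\rB^\alpha_{q,r}$ denotes the Besov spaces.

\begin{thm}\label{thm:heat}
Let $1<s<r\le\infty$ be ordinary exponents. For every $\Phi\in\sL\bigl(\rB^1_{q,r}(\Omega),\rB^{-1/q}_{q,s}(\partial\Omega)\bigr)$ the operator
\[
Gu:=\Delta u,\qquad D(G):=\bigl\{u\in\rB^1_{q,r}(\Omega):\Delta u\in\rL^q(\Omega)\text{ and \eqref{eq:weak} holds}\bigr\}
\]
generates an analytic semigroup of angle $\frac\pi2$ on $\rL^q(\Omega)$. It has maximal regularity if $\frac1s-\frac1r\ge|\frac1q-\frac12|$.
\end{thm}

\begin{proof}
Let $A=\Delta-1$ with Neumann boundary conditions on $X=\rL^q(\Omega)$. It is well known that $A$ has angle $\frac\pi2$ and maximal regularity. By \cite[Sect.~4.3.3]{Tri78}, $X_{1/2,r}=\rB^1_{q,r}(\Omega)$. The space $X_{-1}$ is the dual of the Neumann domain in $\rL^{q'}(\Omega)$. So the duality theorem for real interpolation gives $A_{-1}X_{1/2,s}=(\rB^1_{q',s'}(\Omega))^*$.

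The trace maps $\rB^1_{q',s'}(\Omega)$ into $\rB^{1/q}_{q',s'}(\partial\Omega)$, see \cite[Sect.~4.7.1]{Tri78}. Its adjoint $B$ therefore maps $U:=\rB^{-1/q}_{q,s}(\partial\Omega)$ into $A_{-1}X_{1/2,s}$. With $Z:=\rB^1_{q,r}(\Omega)$ and $C:=\Phi$, condition \eqref{eq:weak} says that $G=A_{BC}+1$. Now apply Theorems~\ref{thm:main} and \ref{thm:MR}.(b) with $\beta=\gamma=\frac12$.
\end{proof}

\begin{rem}
The result fails for $q=r=s=2$. Let $\Phi u$ be the normal derivative of the harmonic function with the same trace as $u$. Then $\ker G$ consists of all harmonic functions in $\rW^{1,2}(\Omega)$. This space is not closed in $\rL^2(\Omega)$, so $G$ is not closed.
\end{rem}

\subsection{A Diagonal System}\label{sec:diag}

Our last example is modelled on the counterexamples to maximal regularity of Kalton--Lancien \cite{KL00} and Fackler \cite{Fac14}.

\begin{prop}\label{prop:diag}
Let $\beta+\gamma=1$, $s<r$ and $1<q<\infty$.
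\begin{enumerate}[(a)]
\item The exponent $\nu$ in Theorem~\ref{thm:main}.(c) cannot be lowered.
\item On $\rL^q[0,1]$, maximal regularity passes from $A$ to $A_{BC}$ for all triples satisfying (i) and (ii) of Theorem~\ref{thm:main} if and only if $\frac1s-\frac1r\ge|\frac1q-\frac12|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a:=\min\{2,q\}$, $b:=\max\{2,q\}$ and $X:=\ell^a\oplus\ell^b$. Let $A$ multiply the $k$-th coordinate of both components by $-2^k$. This operator has maximal regularity, as one sees on each summand by Fubini's theorem. In each component we have
\[
\tfrac12|x_k|\le\|Q_kx\|\le\sum_j\min\{1,2^{j-k}\}|x_j|.
\]
So by Young's inequality, $E_r$ consists of the pairs $(x,y)$ with $(2^{k\gamma}x_k),(2^{k\gamma}y_k)\in\ell^r$, and likewise for $E_s$.

Take $c\in\ell^\nu$, or $c\in c_0$ if $s=\infty_0$. Put $Z=U=E_r$, $C=\Id$ and $B(x,y):=((2^kc_ky_k)_k,0)$. By H\"older's inequality, (i) and (ii) hold. A direct computation gives
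\[
\bigl(T_{BC}(t)-T(t)\bigr)(0,e_k)=\bigl(c_k\,2^kt\,e^{-2^kt}e_k,\,0\bigr),\qquad
\Theta(2^k)(0,e_k)=\bigl(\tfrac14c_ke_k,\,0\bigr).
\]
The first formula shows that $\|T_{BC}(t)-T(t)\|\ge e^{-2}|c_k|$ for $t\in[2^{-k},2^{1-k}]$, which proves (a).

In (b), sufficiency is Theorem~\ref{thm:MR}.(b). For necessity, suppose that the operator $A_{BC}$ just constructed has maximal regularity. Then the operators $\Theta(2^k)$, $k$ large, form an $R$-bounded set. The second formula gives $\|(c_ky_k)\|_{\ell^a}\le M\|y\|_{\ell^b}$. This means that $c\in\ell^{\nu_0}$, where $\frac1{\nu_0}=\frac1a-\frac1b=|\frac1q-\frac12|$. If $\frac1s-\frac1r<\frac1{\nu_0}$, we can choose $c\notin\ell^{\nu_0}$. Finally, $\rL^q[0,1]$ is isomorphic to $\rL^q[0,1]\oplus\ell^a\oplus\ell^b$, and we extend $A$ by $-\Id$ and $B$ by $0$ on the first summand.
\end{proof}

\begin{rem}\label{rem:notWS}
By Theorem~\ref{thm:MR}.(a), a perturbation which destroys maximal regularity has no factorization of Weiss--Staffans type for any $1<p<\infty$. So Theorem~\ref{thm:main} covers operators which the method of \cite{ABE15} cannot reach with such exponents, however $U$, $B$ and $C$ are chosen.
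\end{rem}

\section{Conclusions}

For $\beta,\gamma\in(0,1)$, Theorem~\ref{thm:main} settles when range and domain conditions in the real interpolation scale force $A_{BC}$ to be a generator. Compared with \cite{ABE15}, \cite{HHK06} and \cite{ABDH20}, our results
\begin{itemize}
\item admit critical perturbations of any size and keep the angle of analyticity,
\item are optimal for each unbounded generator, cf.\ Theorem~\ref{thm:main} and Proposition~\ref{prop:rank1},
\item give necessary and sufficient conditions for arbitrary intermediate spaces, cf.\ Theorem~\ref{thm:abstract},
\item preserve maximal regularity under Weiss--Staffans perturbations on every Banach space, and under critical perturbations in a range which is sharp on $\rL^q$.
\end{itemize}

\appendix
\section{}

Here we prove the estimates used in Section~\ref{sec:PoG}. Fix $\gamma\in(0,1)$ and a set $\Lambda:=\Lambda_{\psi,m}\cup[1,\infty)$ on which $\lambda R(\lambda,A)$ is bounded. The numbers $\kappa_i:=2^{i\gamma}\min\{1,2^{-i}\}$, $i\in\mathbb Z$, form a summable sequence.

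\begin{lem}\label{lem:est}
Let $\lambda\in\Lambda$, $2^k\le|\lambda|<2^{k+1}$, $j\ge0$ and $x\in X$. Then
\begin{gather}
\|Q(\lambda)x\|\le M\|Q_kx\|,\qquad\|Q_jQ(\lambda)x\|\le M\|Q_{\max\{j,k\}}x\|,\label{eq:e1}\\
\|Q_j\lambda R_\lambda x\|\le M2^{k-j}\|Q_kx\|,\qquad
2^{j\gamma}\|Q_j\lambda R_\lambda x\|\le M\kappa_{j-k}2^{k\gamma}\|x\|.\label{eq:e2}
\end{gather}
Consequently $\|\lambda R_\lambda x\|_{\gamma,1}\le M|\lambda|^\gamma\|x\|$, and for $x\in E_s$
\begin{equation}\label{eq:tail}
|\lambda|^\gamma\|Q(\lambda)x\|+\|Q(\lambda)x\|_{\gamma,s}\le M\tau_k(x)\le M\|x\|_{\gamma,s}.
\end{equation}
\end{lem}

\begin{proof}
The operators $Q_j$, $Q(\lambda)$ and $\lambda R_\lambda$ commute and are uniformly bounded on $X$. So \eqref{eq:e1} follows from $Q(\lambda)=(\Id+(2^k-\lambda)R_\lambda)Q_k$, and \eqref{eq:e2} follows from $Q_j\lambda R_\lambda=\lambda R_{2^j}Q(\lambda)$. Summing the last estimate in \eqref{eq:e2} over $j$ gives the bound for $\|\lambda R_\lambda x\|_{\gamma,1}$. Finally, \eqref{eq:tail} follows from \eqref{eq:e1}, since $\sum_{j<k}2^{j\gamma}\le M2^{k\gamma}$.
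\end{proof}

The next proof uses that resolvents are automatically $R$-bounded on real interpolation spaces, cf.\ \cite{KK10}. We verify the special case we need directly.

\begin{lem}\label{lem:sum}
In the proof of Theorem~\ref{thm:main}.(c), let $s$ be finite and $\frac1\nu=\frac1s-\frac1r$. Then $(d_k)_{k\ge k_0}\in\ell^\nu$ for some $k_0$.
\end{lem}

\begin{proof}
For $k_0\le k\le N$ choose any $\lambda_k\in\Lambda_{\psi,m}$ with $2^k\le|\lambda_k|<2^{k+1}$. The constants $M$ below do not depend on this choice, on $k_0$, or on $N$. For families $x=(x_k)_{k_0\le k\le N}$ in $E_s$ put
\[
\tn x^s:=\EE\Bigl\|\sum_k\eps_kx_k\Bigr\|_{\gamma,s}^s=\sum_{j\ge0}2^{j\gamma s}\,\EE\Bigl\|\sum_k\eps_kQ_jx_k\Bigr\|^s .
\]
Omitting terms from a Rademacher sum does not increase its moments. Therefore
\begin{equation}\label{eq:diag}
\bigl\|(2^{k\gamma}\|Q_kx_k\|)_k\bigr\|_{\ell^s}\le\tn x .
\end{equation}
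For the same reason, a diagonal operator $x\mapsto(K_kx_k)_k$ has norm at most $\sum_k\|K_k\|_{\sL(E_s)}$. If all $K_k$ equal one operator $K$, its norm is at most $\|K\|_{\sL(E_s)}$.

We first bound $\bQ x:=(Q(\lambda_k)x_k)_k$. By \eqref{eq:e1} for $k>j$ and \eqref{eq:e2} for $k\le j$,
\[
Q_jQ(\lambda_k)x_k=1_{\{k\le j\}}Q_jx_k+e_{jk},\qquad
2^{j\gamma}\|e_{jk}\|\le M\kappa_{j-k}2^{k\gamma}\|Q_kx_k\|.
\]
The first terms contribute at most $\tn x$ to $\tn{\bQ x}$. The errors $e_{jk}$ contribute at most $M\tn x$, by Young's inequality and \eqref{eq:diag}. Thus $\|\bQ\|\le M$.

Next, for $\mu\ge1$ the diagonal operator $\bQ-\bQ Q(\mu)$ has entries $\mu R_{\lambda_k}Q(\mu)$. Its norm is therefore at most $M\mu2^{-k_0}$, and so
\[
\|(S\bQ)^2\|\le M\|Q(\mu)SQ(\mu)\|_{\sL(E_s)}+M\mu2^{-k_0}.
\]
By \eqref{eq:QSQ} we can fix first $\mu$ and then $k_0$ so that the right-hand side is at most $\frac12$. Then $\|(\Id-S\bQ)^{-1}\|\le M$.

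Now let $a_k\ge0$, let $\xi_k\in X$ with $\|\xi_k\|\le1$, and put $y_k:=a_k2^{-k\gamma}\lambda_kR_{\lambda_k}\xi_k$. By \eqref{eq:e2} and Young's inequality, $\|\sum_k\eps_ky_k\|_{\gamma,r}\le M\|a\|_{\ell^r}$ for every choice of signs. Since $S\in\sL(E_r,E_s)$, the family $z:=(\Id-S\bQ)^{-1}(Sy_k)_k$ satisfies $\tn z\le M\|a\|_{\ell^r}$. By \eqref{eq:Theta} and \eqref{eq:e1},
\[
a_k\|\Theta(\lambda_k)\xi_k\|=2^{k\gamma}\|Q(\lambda_k)z_k\|\le M2^{k\gamma}\|Q_kz_k\|.
\]
Apply \eqref{eq:diag} and take the supremum over all $\xi_k$ and $\lambda_k$. This gives $\|(a_kd_k)_k\|_{\ell^s}\le M\|a\|_{\ell^r}$ for all finitely supported $a$. The converse of H\"older's inequality finishes the proof.
\end{proof}

\end{document}
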